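\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\newtheorem*{thrmc}{Theorem C}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\tX{\widetilde{X}}
\def\tK{\widetilde{K}}
\def\tw{\tilde{\omega}}

\title{Disjunction of Lagrangian projective planes\\ via two parallel segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Adaloglou's criterion for two Lagrangian projective planes in the threefold blow-up of $\C P^2$ to be separated by a Hamiltonian isotopy. A disjoint pair lies over two parallel segments in a moment hexagon, and the obstruction comes from dividing one cohomology class by two. The same division shows that the monotone $k$-fold blow-up contains no disjoint pair unless $k=7$. Division by three recovers the known constraint on $L_{3,1}$ pinwheels in $S^2\times S^2$.
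\end{abstract}

\section*{Introduction}

Let $X_k$ be the $k$-fold blow-up of $\C P^2$. Given a symplectic form $\omega$ on $X_3$, write $h,\mu_1,\mu_2,\mu_3$ for its periods in a standard basis $H,E_1,E_2,E_3$ (see Section \ref{rational}). A Lagrangian $\R P^2$ in $X_3$ represents one of the $\Z_2$-classes $H$ and $E_1+E_2+E_3$. Two of them in the same class meet for homological reasons, so the question of disjunction concerns one from each class.

Shevchishin--Smirnov \cite{SS} showed, using the rational blow-up, that the second class is represented exactly when the $\mu_i$ satisfy the strict triangle inequalities. Building on their method, Adaloglou \cite{Ada} settled the question of disjunction. The purpose of this note is a simpler proof of his theorem.

\begin{thrma}[= Theorem \ref{main}]
Two Lagrangian $\R P^2$'s in $(X_3,\omega)$ with different $\Z_2$-classes can be made disjoint by a Hamiltonian isotopy if and only if
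\[\mu_1+\mu_2+\mu_3\neq h.\]
One can always choose the standard basis so that $\mu_1+\mu_2+\mu_3\leq h$, and the condition then reads $\mu_1+\mu_2+\mu_3<h$.
\end{thrma}

The criterion is stated in \cite{Ada} as the last inequality. It has to be read with this choice of basis, since for instance the periods $(4;1,1,1)$ and $(5;2,2,2)$ describe the same form in two standard bases.

For necessity, the proof in \cite{Ada} identifies the rational blow-up along both Lagrangians with $X_5$, and puts the two resulting $(-4)$-spheres in normal form using the classification in \cite{BLW}. For sufficiency, it computes the K\"ahler cone of a complex structure on $X_5$ by the Nakai--Moishezon criterion and performs two rational blow-downs.

We need none of these steps. For sufficiency we stay in $X_3$, where the two Lagrangians lie over the lines
\[x+2y=\mu_1+\mu_2+\mu_3\qquad\text{and}\qquad x+2y=h\]
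in a suitable moment polygon. For necessity we keep the rational blow-up, but do not have to know which manifold it produces. The class $H-E_1-E_2-E_3$ is divisible by two away from the Lagrangians, and we apply Taubes' inequality to its half. As in \cite{Ada}, we quote the uniqueness theorems for symplectic forms and for a single Lagrangian $\R P^2$. They serve only to carry the model pair over to the given one.

The obstruction also gives the other two theorems of \cite{Ada} in a few lines each. Let $\D_k$, $0\le k\leq 8$, be $X_k$ with its monotone form. The next statement is proved in \cite{Ada} for $k\leq 6$, while $k=7,8$ are left open there.

\begin{thrmb}[= Theorem \ref{delpezzo}]
The surface $\D_k$ contains two disjoint Lagrangian $\R P^2$'s if and only if $k=7$.
\end{thrmb}

\begin{thrmc}[= Theorem \ref{pinwheel}]
Give the factors $A,B$ of $S^2\times S^2$ areas $a,b$. There is a Lagrangian $L_{3,1}$ pinwheel in the $\Z_3$-class $A+B$ if and only if $b/2<a<2b$.
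\end{thrmc}

Several ingredients are borrowed. The idea of reading an obstruction from the area of a class in the rational blow-up is due to \cite{SS}. The classes we arrive at are the exceptional classes used in \cite{SS} and \cite{Ada}; only the route to them differs. Similar divisibility arguments around rational homology balls appear in \cite{FS,ES}. Lagrangians over segments are Symington's visible Lagrangians \cite{Sym}, and the local models at their ends can be found in \cite{Mik,EvBook}. Evans \cite{EvKB} explained the triangle inequalities by a single $\R P^2$ over a trivalent tropical curve, and the existence half of Theorem C is his. Lemma \ref{trade} is well known.

Section 1 collects background. Theorems A and B are proved in Section 2, and Theorem C in Section 3.

\section{Recollections}

We identify homology with cohomology by Poincar\'e duality and write $K=-c_1$ for the canonical class. A \emph{lift} of a $\Z_2$-class is an integral class reducing to it.

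\subsection{Symplectic cuts and the rational blow-up}\label{cuts}

Let $Q$ be the round $S^2$ or $\R P^2$. In $\{|p|\geq r\}\subset T^*Q$, collapse each orbit of the geodesic flow on the boundary to a point. This symplectic cut is a symplectic manifold $Y_r(Q)$. The boundary becomes a symplectic sphere with area proportional to $r$, whose square is $-2$ for $Q=S^2$ and $-4$ for $Q=\R P^2$ (see \cite[Section 2.2]{BLW}).

Let $L_1,\dots,L_m$ be disjoint Lagrangian $\R P^2$'s in $X=(X_k,\omega)$. Cutting in small Weinstein neighborhoods gives the \emph{rational blow-up} $(\tX,\tw)$. It contains disjoint symplectic $(-4)$-spheres $S_i$, whose complement $W$ is also the complement of the neighborhoods in $X$. These neighborhoods are rational homology balls, so Mayer--Vietoris gives $b_1(\tX)=0$ and an orthogonal splitting
\begin{equation}\label{split}
H^2(\tX,\R)=H^2(X,\R)\oplus\langle S_1,\dots,S_m\rangle .
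\end{equation}
Here a class on $X$ is identified with the class on $\tX$ that agrees with it on $W$ and vanishes on the $S_i$. In particular $b^+(\tX)=1$. The first components of $[\tw]$ and of the canonical class $\tK$ are $[\omega]$ and $K$. Adjunction gives $\tK\cdot S_i=2$, so
\[\tK=K-\tfrac12\textstyle\sum S_i .\]

For $Q=S^2$ we will use the cut in reverse (compare \cite{Gompf,LU}).

\begin{lemma}\label{trade}
Let $C$ be a symplectic $(-2)$-sphere in $(X_k,\omega)$. There is a symplectic form $\omega'$ on $X_k$, equal to $\omega$ outside any prescribed neighborhood of $C$, with the same canonical class and with $[\omega']=[\omega]+\frac12\omega(C)\,C$.
\end{lemma}

\begin{proof}
By the symplectic neighborhood theorem, a small neighborhood $U$ of $C$ is $\{r\leq |p|\leq r'\}\subset Y_r(S^2)$ for suitable $r<r'$. Put $U'=\{|p|\leq r'\}\subset T^*S^2$. Both are disc bundles with boundary $SO(3)$, associated with the right actions of two circle subgroups: the geodesic flow and the rotation of the fibers. These subgroups are conjugate, so some right translation extends to a diffeomorphism $U\to U'$ taking $C$ to the zero section. As $SO(3)$ is connected, we can change it in a collar to be the identity near the boundary.

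Define $\omega'$ on $U$ by pulling back the form of $U'$. The changes in $[\omega]$ and $K$ are supported in $U$, so they are multiples of $C$. The multiples are determined by $\omega'(C)=0$ and by the vanishing of both canonical classes on $C$.
\end{proof}

\subsection{Symplectic geometry of rational surfaces}\label{rational}

An orthogonal basis $H,E_1,\dots,E_k$ of $H_2(X_k,\Z)$ is \emph{standard} for $\omega$ if $H^2=1$, $E_i^2=-1$ and $K=-3H+\sum E_i$. The \emph{periods} are $h=\omega(H)$ and $\mu_i=\omega(E_i)$. We quote three results.

\begin{Theorem}[\cite{McD,LL01}; see the survey \cite{Li}]\label{forms}
Let $k\le 8$. Every symplectic form on $X_k$ has a standard basis, and in any such basis the classes $E_i$ and $H-E_i-E_j$, $i\ne j$, have positive area. Two forms with the same periods, each in a standard basis, are symplectomorphic.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.3]{BLW} and \cite[Section 1]{LLW}}]\label{unique}
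Any two $\Z_2$-homologous Lagrangian $\R P^2$'s in $(X_3,\omega)$ are Hamiltonian isotopic.
\end{Theorem}

\begin{Theorem}[{\cite{Taubes,LL95}; see \cite[Section 13.3]{MS}}]\label{taubes}
Let $(M,\omega)$ be a closed connected symplectic $4$-manifold with $b_1=0$ and $b^+=1$. If $e\in H^2(M,\Z)$ satisfies $e^2=K\cdot e$, then $\omega(e)\geq0$ or $\omega(K-e)\geq 0$.
\end{Theorem}

The last statement is the usual combination of wall crossing, by which $e$ or $K-e$ has non-zero Seiberg--Witten invariant in the symplectic chamber, with Taubes' inequality, by which such a class has non-negative area.

\subsection{Homology classes of Lagrangian $\R P^2$'s and their halves}\label{halves}

In the setting of Section \ref{cuts}, let $P$ be a lift of $[L_1]+\dots+[L_m]$.

\begin{lemma}\label{half}
There are $n_i\in\{-1,0,1,2\}$ such that $e=\frac12P-\frac14\sum n_iS_i$ is an integral class on $\tX$. The numbers
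\[e^2=\tfrac14\Big(P^2-\sum n_i^2\Big),\qquad \tK\cdot e=\tfrac12\Big(K\cdot P-\sum n_i\Big)\]
are integers of the same parity.
\end{lemma}

\begin{proof}
Since $W$ misses the $L_i$, the class $P|_W$ vanishes mod $2$. It is therefore twice a class in $H^2(W,\Z)$. That class extends to some $e\in H^2(\tX,\Z)$, because $H^3(\tX,W)\cong H_1(\bigcup S_i)=0$. By \eqref{split}, $e$ has the stated form with $n_i=e\cdot S_i$. Adding $S_i$ to $e$ changes $n_i$ by $-4$, so we can bring $n_i$ into the stated range. The parities agree because $\tK$ is characteristic.
\end{proof}

\begin{corollary}[Audin \cite{Audin}]\label{audin}
If $P$ lifts the class of a Lagrangian $\R P^2$, then $P^2\equiv1 \pmod 4$. In $X_3$ this class is therefore $H$ or $E_1+E_2+E_3$, and two disjoint Lagrangian $\R P^2$'s represent one each.
\end{corollary}

\begin{proof}
The normal bundle of a Lagrangian is isomorphic to its tangent bundle, so $P^2\equiv\chi(\R P^2)=1\pmod 2$. In particular, homologous Lagrangian $\R P^2$'s intersect. Lemma \ref{half} with $m=1$ gives $P^2\equiv n_1^2\pmod 4$, so $P^2\equiv 1\pmod 4$. The only sums of distinct basis elements of $H_2(X_3,\Z)$ with this property are the two listed.
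\end{proof}

\section{Lagrangian projective planes in rational surfaces}

All our constraints on projective planes come from the following lemma.

\begin{lemma}\label{area}
Suppose that $(X_k,\omega)$ satisfies $\omega(K)<0$.
\begin{enumerate}
\item[(a)] If $P$ lifts the class of a Lagrangian $\R P^2$, with $P^2=-3$ and $K\cdot P=-1$, then $\omega(P)>0$ or $\omega(P)<2\omega(K)$.
\item[(b)] If $P$ lifts the sum of the classes of two disjoint Lagrangian $\R P^2$'s, with $P^2=-2$ and $K\cdot P=0$, then $\omega(P)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $e$ from Lemma \ref{half}. In both cases the integrality of $e^2$ forces $n_i=\pm1$. Hence $e^2=-1$, and $\tK\cdot e$ is odd. In (a) this gives $n_1=1$. In (b) it gives $n_1=n_2$, and after replacing $(P,e)$ by $(-P,-e)$ if necessary we have $n_1=n_2=1$.

Now $e^2=\tK\cdot e=-1$. If $\sigma>0$ is the total area of the $S_i$, then
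\[\tw(e)=\tfrac12\omega(P)-\tfrac14\sigma,\qquad \tw(\tK-e)=\omega(K)-\tfrac12\omega(P)-\tfrac14\sigma .\]
By Theorem \ref{taubes} one of these is non-negative. Thus $\omega(P)>0$ or $\omega(P)<2\omega(K)<0$.
\end{proof}

\subsection{In $X_3$.}

Here $-K$ is the sum of the six classes $E_i$ and $H-E_i-E_j$. Hence $\omega(K)<-\mu_i<0$ for each $i$, and Lemma \ref{area} applies. Its first part recovers the inequalities of Shevchishin--Smirnov.

\begin{corollary}[\cite{SS}]\label{triangle}
If $E_1+E_2+E_3$ is the class of a Lagrangian $\R P^2$, then $\mu_l<\mu_i+\mu_j$ whenever $\{i,j,l\}=\{1,2,3\}$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{area}(a) to $P=E_i+E_j-E_l$, noting that $\omega(P)>-\mu_l>2\omega(K)$.
\end{proof}

\begin{proposition}[Necessity]\label{nec}
If $(X_3,\omega)$ contains two disjoint Lagrangian $\R P^2$'s, then $\mu_1+\mu_2+\mu_3\neq h$.
\end{proposition}

\begin{proof}
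By Corollary \ref{audin}, we can apply Lemma \ref{area}(b) to $P=H-E_1-E_2-E_3$.
\end{proof}

We turn to the construction.

\begin{proposition}[Sufficiency]\label{suf}
If the $\mu_i$ satisfy the strict triangle inequalities and $s:=\mu_1+\mu_2+\mu_3<h$, then $(X_3,\omega)$ contains two disjoint Lagrangian $\R P^2$'s.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
\draw[dotted] (0,5)--(0,0)--(12,0);
\draw[dotted] (1,4)--(5,0);
\draw[dotted] (3,3)--(9,0);
\filldraw[fill=gray!15] (0,16)--(0,5)--(1,4)--(3,3)--(12,0)--(16,0)--cycle;
\draw[line width=2pt] (0,5)--(1,4)--(3,3);
\draw[red,thick] (12,0)--(0,6);
\draw[red,thick] (16,0)--(0,8);
\node[below] at (12,0) {$s$};
\node[below] at (16,0) {$h$};
\node[left] at (0,4.6) {$\mu_1$};
\node[left] at (0,6.2) {$s/2$};
\node[left] at (0,8.1) {$h/2$};
\node[left] at (0,16) {$h$};
\end{tikzpicture}
\caption{The two segments. The thick edges are $(-2)$-spheres.}\label{hexagon}
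\end{figure}

\begin{proof}
By Theorem \ref{forms} it is enough to find the pair for one form with the given periods. Order the basis so that $\mu_1\geq\mu_2\geq\mu_3$, and assume first that the $\mu_i$ are distinct.

\emph{The hexagon.} Start from the moment triangle $\{x,y\geq0,\ x+y\leq h\}$ of $\C P^2$. Make toric blow-ups of sizes $\mu_1,\mu_2,\mu_3$ in this order, each at the left end of the current bottom edge. They fit because $\mu_1>\mu_2>\mu_3$ and $s<h$. We obtain $X_3$ with the required periods, and its moment polygon (Figure \ref{hexagon}) has vertices
\[(0,h),\quad(0,\mu_1),\quad(\mu_1-\mu_2,\mu_2),\quad(s-3\mu_3,\mu_3),\quad(s,0),\quad(h,0).\]
For $c\in\{s,h\}$ let $I_c$ be the segment of the line $x+2y=c$ from the vertex $(c,0)$ to $(0,c/2)$. The triangle inequality says that $\mu_1<s/2$, so both segments end in the interior of the left edge.

\emph{The Lagrangians.} Over the interior of the polygon the form is $dx\wedge d\theta_1+dy\wedge d\theta_2$, with $\theta\in(\R/\Z)^2$. It vanishes on the cylinder
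\[\{(x,y)\in \operatorname{int} I_c,\quad \theta=(t,2t),\ t\in\R/\Z\}.\]
Let $\Lambda_c$ be the closure of this cylinder. We examine its two ends.

The primitive edge vectors $u,v$ at $(c,0)$ are $(1,0),(-3,1)$ for $c=s$, and $(-1,1),(-1,0)$ for $c=h$. Writing $(x,y)=(c,0)+\xi u+\eta v$, the toric chart at this vertex is
\[z=\sqrt{\xi/\pi}\,e^{2\pi i\langle u,\theta\rangle},\qquad w=\sqrt{\eta/\pi}\,e^{2\pi i\langle v,\theta\rangle}.\]
In both cases the cylinder has $\xi=\eta$, $\langle u,\theta\rangle=t$ and $\langle v,\theta\rangle=-t$. So near the vertex $\Lambda_c$ is the smooth disc $w=\bar z$.

Along the left edge we have the coordinates $\big(\sqrt{x/\pi}\,e^{2\pi i\theta_1},y,\theta_2\big)$. There $\Lambda_c$ is the image of the immersion
\[(\rho,t)\mapsto\big(\rho e^{2\pi it},\ \tfrac12(c-\pi\rho^2),\ 2t\big),\qquad \rho\in\R\text{ small}.\]
Its only identifications are $(\rho,t)\sim(-\rho,t+\frac12)$, so the image is an embedded M\"obius band.

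Thus $\Lambda_s$ and $\Lambda_h$ are embedded Lagrangian $\R P^2$'s. They are disjoint because $I_s$ and $I_h$ are.

\emph{Equal sizes.} If the $\mu$'s are not distinct, let $i<j$ be the first and last indices of the repeated value. Run the construction with $\mu_i+\delta$ and $\mu_j-\delta$ in place of $\mu_i$ and $\mu_j$. For small $\delta>0$ the sizes are distinct and the hypotheses still hold. The spheres over the two thick edges have classes $E_1-E_2$ and $E_2-E_3$. They lie in $\{x+2y<s\}$, so they miss both Lagrangians. One of them, or their union with its node smoothed, is a symplectic $(-2)$-sphere of class $E_i-E_j$ and area $2\delta$. Lemma \ref{trade} adds $\delta(E_i-E_j)$ to the class of the form without changing it near the Lagrangians. This restores the periods $\mu_i$ and $\mu_j$.
\end{proof}

\begin{Theorem}\label{main}
Let $L_1,L_2\subset(X_3,\omega)$ be Lagrangian $\R P^2$'s with different $\Z_2$-classes. Some Hamiltonian isotopy moves $L_2$ off $L_1$ if and only if $\sum\mu_i\neq h$. There is always a standard basis with $\sum\mu_i\leq h$, and in it the condition is $\sum\mu_i<h$.
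\end{Theorem}

\begin{proof}
Put $D=H-E_1-E_2-E_3$. The basis $H+D,\ E_i+D$ is again standard, and passing to it changes the sign of $\omega(D)=h-\sum\mu_i$. So we may assume $\sum\mu_i\leq h$.

Necessity is Proposition \ref{nec}. Conversely, let $\sum\mu_i<h$. By Corollary \ref{audin} one of the $L_i$ has class $E_1+E_2+E_3$, so Corollary \ref{triangle} and Proposition \ref{suf} give a disjoint pair $L_1',L_2'$. By Corollary \ref{audin} again, we can number it so that $[L_i']=[L_i]$. Theorem \ref{unique} provides Hamiltonian diffeomorphisms $\phi_i$ with $\phi_i(L_i)=L_i'$, and $\phi_1^{-1}\phi_2(L_2)$ is disjoint from $L_1$.
\end{proof}

\subsection{In $\D_k$.}

Since Lemma \ref{area} holds for every $k$, no reduction to $X_3$ is needed. We normalize the monotone form by $[\omega]=-K$, so that $\omega(K)=k-9<0$.

\begin{Theorem}\label{delpezzo}
For $0\leq k\leq8$, the surface $\D_k$ contains two disjoint Lagrangian $\R P^2$'s if and only if $k=7$.
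\end{Theorem}

\begin{proof}
Suppose that $k\neq7$ and that $L_1,L_2$ are disjoint. Lifts of their classes have even product, so by Corollary \ref{audin} any lift of $[L_1]+[L_2]$ has square $2$ mod $4$. This $\Z_2$-class is therefore a sum of two or six of the $E_i$, or of $H$ and three or seven of the $E_i$. In the last case $k=8$. After reordering the $E_i$, it has one of the lifts
\[E_1-E_2,\qquad 2H-\sum_{i=1}^6E_i,\qquad H-\sum_{i=1}^3E_i,\qquad 3H-\sum_{i=1}^7E_i-2E_8 .\]
Each satisfies $P^2=-2$ and $\omega(P)=-K\cdot P=0$, contradicting Lemma \ref{area}(b).

For $k=7$ take the classical real del Pezzo surface $w^2=x^4+y^4+z^4$ of degree two. The fixed set of the conjugation $\tau$ consists of two copies of $\R P^2$, distinguished by the sign of $w$. If $\omega_0$ is a K\"ahler form in the class $-K$, then so is $\frac12(\omega_0-\tau^*\omega_0)$. The latter changes sign under $\tau$, so both copies are Lagrangian for it.
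\end{proof}

\section{The $L_{3,1}$ pinwheel in $S^2\times S^2$.}

A Lagrangian $L_{3,1}$ pinwheel is the skeleton of a symplectically embedded rational homology ball $B_{3,1}$. It is a disc attached to a circle by a map of degree three, so it carries a $\Z_3$-class. Its rational blow-up \cite{Kho} replaces a small such ball by a neighborhood of two symplectic spheres with
\[S_1^2=-5,\qquad S_2^2=-2,\qquad S_1\cdot S_2=1,\]
whose areas can be taken arbitrarily small. The splitting \eqref{split} holds as before, and adjunction now gives $\tK=K-\frac13(2S_1+S_2)$.

\begin{Theorem}\label{pinwheel}
If the factors $A,B$ of $S^2\times S^2$ have areas $a,b$, then the $\Z_3$-class $A+B$ contains a Lagrangian $L_{3,1}$ pinwheel if and only if $b/2<a<2b$.
\end{Theorem}

\begin{proof}
As in \cite{Ada}, existence is Evans' construction \cite[Section J.7]{EvBook}. For the converse it is enough, by symmetry, to show that $2a>b$.

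The class $P=2A-B$ is a multiple of $A+B$ mod $3$. As in Lemma \ref{half}, there is an integral class $e$ on $\tX$ with first component $\frac13P$. Adding a multiple of $S_2$ we arrange $e\cdot S_1=0$. Adding a multiple of $S_1+5S_2$ we then arrange that $n=e\cdot S_2$ satisfies $|n|\leq4$. Thus
\[e=\tfrac13P-\tfrac n9(S_1+5S_2),\qquad e^2=-\tfrac19(4+5n^2),\qquad \tK\cdot e=-\tfrac13(2+n).\]
Both numbers are integers, so $n=1$ and $e^2=\tK\cdot e=-1$. When the spheres are small, $\tw(\tK-e)$ is close to $-\frac13(8a+5b)$, hence negative. Theorem \ref{taubes} now gives $0\leq\tw(e)<\frac13(2a-b)$.
\end{proof}

For the extension of this result to $L_{n,1}$ pinwheels, see Adaloglou--Hauber \cite{AH}.

\begin{thebibliography}{99}
\bibitem{Ada} N. Adaloglou, \emph{Embeddings and disjunction of Lagrangian pinwheels via rational blow-ups}, arXiv:2405.02110.
\bibitem{AH} N. Adaloglou and J. Hauber, \emph{Pinwheels in symplectic rational and ruled surfaces and non-squeezing of rational homology balls}, arXiv:2503.16250.
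\bibitem{Audin} M. Audin, \emph{Quelques remarques sur les surfaces lagrangiennes de Givental}, J. Geom. Phys. 7 (1990), 583--598.
\bibitem{BLW} M. S. Borman, T.-J. Li and W. Wu, \emph{Spherical Lagrangians via ball packings and symplectic cutting}, Selecta Math. 20 (2014), 261--283.
\bibitem{EvKB} J. Evans, \emph{A Lagrangian Klein bottle you can't squeeze}, J. Fixed Point Theory Appl. 24 (2022), no. 47.
\bibitem{EvBook} J. Evans, \emph{Lectures on Lagrangian Torus Fibrations}, Cambridge University Press, 2023.
\bibitem{ES} J. Evans and I. Smith, \emph{Markov numbers and Lagrangian cell complexes in the complex projective plane}, Geom. Topol. 22 (2018), 1143--1180.
\bibitem{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. 46 (1997), 181--235.
\bibitem{Gompf} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.
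\bibitem{Kho} T. Khodorovskiy, \emph{Symplectic rational blow-up}, arXiv:1303.2581.
\bibitem{LLW} J. Li, T.-J. Li and W. Wu, \emph{The symplectic mapping class group of $\C P^2\#n\overline{\C P^2}$ with $n\leq4$}, Michigan Math. J. 64 (2015), 319--333.
\bibitem{Li} T.-J. Li, \emph{The space of symplectic structures on closed $4$-manifolds}, arXiv:0805.2931.
\bibitem{LL95} T.-J. Li and A.-K. Liu, \emph{General wall crossing formula}, Math. Res. Lett. 2 (1995), 797--810.
\bibitem{LL01} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001), 331--370.
\bibitem{LU} T.-J. Li and M. Usher, \emph{Symplectic forms and surfaces of negative square}, J. Symplectic Geom. 4 (2006), 71--91.
\bibitem{McD} D. McDuff, \emph{From symplectic deformation to isotopy}, in Topics in Symplectic $4$-Manifolds, International Press, 1998, 85--99.
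\bibitem{MS} D. McDuff and D. Salamon, \emph{Introduction to Symplectic Topology}, 3rd ed., Oxford University Press, 2017.
\bibitem{Mik} G. Mikhalkin, \emph{Examples of tropical-to-Lagrangian correspondence}, Eur. J. Math. 5 (2019), 1033--1066.
\bibitem{SS} V. Shevchishin and G. Smirnov, \emph{Symplectic triangle inequality}, Proc. Amer. Math. Soc. 148 (2020), 1389--1397.
\bibitem{Sym} M. Symington, \emph{Four dimensions from two in symplectic topology}, Proc. Sympos. Pure Math. 71 (2003), 153--208.
\bibitem{Taubes} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.
\end{thebibliography}

\end{document}
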